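\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{Ques}[thm]{Question}

\newcommand{\pr}[1]{{\mathbf P}^{#1}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{The resurgence of any number of very general points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the resurgence of the ideal $I$ of $n$ very general points of the complex projective plane for every $n\ge10$; the cases $n\le9$ are due to Bocci and Harbourne. If $\beta$ is the least degree in which the points lie on a net of curves, the resurgence is $\beta/\sqrt n$, except for $n=12$, $17$ and $18$, where it is $6/5$, $11/9$ and $13/11$. For each $r$ we also decide whether $I^r$ contains $I^{(m)}$ for all but at most one value of $m$.
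\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $I=I(Z)$ be the ideal in $R=\CC[x_0,x_1,x_2]$ of a finite set $Z\subset\pr2$. Its $m$th \emph{symbolic power} $I^{(m)}=I(mZ)$ is generated by the forms of multiplicity at least $m$ at every point of $Z$. The \emph{containment problem} asks for the pairs of positive integers $(m,r)$ with $I^{(m)}\subseteq I^r$. All pairs with $m\ge2r$ have this property \cite{ELS,HoH}. Below that line the answer depends on $Z$, and it is studied through the following invariants:
\begin{itemize}
\item the least degree $\alpha(I)$ of a nonzero form in $I$, and the Castelnuovo--Mumford regularity $\reg(I)$;
\item the Waldschmidt constant $\gamma(I)=\lim_m\alpha(I^{(m)})/m$;
\item the \emph{resurgence} $\rho(I)=\sup\{m/r: I^{(m)}\not\subseteq I^r\}$ of \cite{BH1};
\item the \emph{asymptotic resurgence} $\widehat\rho(I)=\sup\{m/r: I^{(mk)}\not\subseteq I^{rk}\text{ for }k\gg0\}$ of \cite{GHV}.
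\end{itemize}
Bocci and Harbourne proved in \cite[Theorem 1.2.1]{BH1} that
\begin{equation}\label{BHbounds}
\alpha(I)/\gamma(I)\le\rho(I)\le\reg(I)/\gamma(I).
\end{equation}
In \cite{BH2} they solved the containment problem for points on a smooth conic and for $n\le9$ very general points. For $n=1,\dots,9$ the resurgences are
$$1,\quad 1,\quad \tfrac43,\quad 1,\quad \tfrac65,\quad \tfrac54,\quad \tfrac87,\quad \tfrac{17}{12},\quad \tfrac43 .$$

For $n\ge10$ very general points, even $\gamma(I)$ was long unknown unless $n$ is a square. The proof of Nagata's conjecture by OpenAI \cite{O} (see also \cite{T,It}) now gives $\gamma(I)=\sqrt n$. Thus \eqref{BHbounds} determines $\rho(I)$ when $\alpha(I)=\reg(I)$, that is, when $n$ is a triangular number; for square triangular numbers this was already in \cite[Corollary 1.3.1]{BH1}. Similarly, \cite[Corollary 2.3.9]{BH1} now determines $\widehat\rho(I)$ when $I$ is generated in one degree. We know of no computation of $\rho(I)$ for a non-triangular $n\ge10$. Asymptotic information does not suffice for it, since a single pair $(m,r)$ can push $\rho(I)$ above $\widehat\rho(I)$. Our main result shows that this happens for exactly three values of $n\ge10$.

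\begin{thm}\label{main}
Let $I$ be the ideal of $n\ge10$ very general points of $\pr2$, and let $\beta$ be the least positive integer with $\binom{\beta+2}{2}\ge n+3$. Then $\widehat\rho(I)=\beta/\sqrt n$, and
$$\rho(I)=\begin{cases}6/5&\text{if }n=12,\\ 11/9&\text{if }n=17,\\ 13/11&\text{if }n=18,\\ \beta/\sqrt n&\text{otherwise.}\end{cases}$$
\end{thm}

Together with \cite{BH2}, this gives the resurgence for every $n$. For individual containments we prove the following.

\begin{thm}\label{containment}
Let $I$, $n$ and $\beta$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] If $(m+1)\sqrt n<r\beta+1$, then $I^{(m)}\not\subseteq I^r$.
\item[(b)] If $m\sqrt n\ge r\beta+1$, then $I^{(m)}\subseteq I^r$.
\item[(c)] If $n\ne12,17,18$ and $m\sqrt n>r\beta$, then $I^{(m)}\subseteq I^r$.
\end{itemize}
\end{thm}

For each $r$, parts (a) and (b) leave one value of $m$ undecided. We do not decide that value in general; Section \ref{quests} relates it to the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) Conjecture. Also, unlike \cite{BH2}, we work only over $\CC$.

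Section \ref{bg} collects the results we quote. Section \ref{initial} refines the lattice point count in the proof of Nagata's conjecture so as to gain an additive constant. Section \ref{genpts} compares $I^r$ with $I^{(r)}$ and proves Theorem \ref{containment}. The three exceptions are treated in Section \ref{exceptions}, each by its own specialization of the points.

\section{Background}\label{bg}

Unless we say otherwise, $I=I(Z)$ is the ideal of $n\ge10$ very general points. Write
$$n=\binom{d+1}{2}+h=\binom{d+2}{2}-s,\qquad 0\le h\le d,\quad s=d+1-h.$$
Then $\alpha(I)=d\ge4$, $\dim I_d=s$, $\reg(I)\le d+1$ and $d>\sqrt n$. We have $\beta=d$ if $s\ge3$, and $\beta=d+1$ if $s\le2$. Let $X$ be the blow up of $\pr2$ at $Z$, let $L$ be the pullback of a line, let $E$ be the sum of the exceptional curves, and put $A=dL-E$. Thus $(I^{(m)})_t=H^0(X,tL-mE)$.

\begin{thm}[{\cite{O}; see also \cite{T,It}}]\label{nagata}
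A plane curve of degree $t>0$ with multiplicities $m_1,\dots,m_n$ at the points of $Z$ satisfies $\sum m_i<t\sqrt n$. In particular $\sqrt n\,L-E$ is nef, and $\alpha(I^{(m)})>m\sqrt n$ for all $m\ge1$.
\end{thm}

\begin{thm}[{\cite{CM1} for $m\le12$, \cite[Theorem 32]{D}}]\label{dumnicki}
If $m\le42$ and $\binom{t+2}2\le n\binom{m+1}2$, then $(I^{(m)})_t=0$.
\end{thm}

By \cite[Lemma 2.3.3(c)]{BH1},
\begin{equation}\label{sat}
(I^r)_t=(I^{(r)})_t\quad\text{for }t\ge r(d+1).
\end{equation}
If $2h\le d$, then by \cite{GM,GGR} the minimal free resolution of $I$ is
\begin{equation}\label{res}
0\to R(-d-1)^{d-2h}\oplus R(-d-2)^h\xrightarrow{\ \phi\ }R(-d)^s\to I\to0.
\end{equation}
Matrices of this shape form an irreducible family, which dominates the family of sets of $n$ points by taking maximal minors. So we may assume that $\phi$ is a general matrix.

We will often use that, on a curve of genus $g$, a general line bundle of degree at least $g-1$ is nonspecial, and one of degree at least $g+1$ is base point free.

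\begin{lem}\label{Alem}
We have $h^1(X,iA+jL)=0$ for all $i,j\ge0$. If $s\ge3$, then $|A|$ is base point free. If $s\le2$, then the forms in $I_d$ have a common zero outside $Z$.
\end{lem}

\begin{proof}
The pairs $(C,Z)$, with $C$ a smooth curve of degree $d$ and $Z$ a set of $n$ points on $C$, form an irreducible family. For a general pair, $Z$ imposes independent conditions on $R_d$, because $n\le h^0(\OO_C(d))$. Hence $C$ deforms along with any small deformation of $Z$. We may therefore regard $Z$ as $n$ general points of a smooth curve $C$, which we identify with its proper transform in $|A|$.

The genus of $C$ is $g=\binom{d-1}2<n$. So $\OO_C(Z)$ and $A|_C$ are general line bundles, of degrees $n$ and $d^2-n=g+s-2$. Thus $A|_C$ is nonspecial, and so is $(iA+jL)|_C$ for $i\ge1$, $j\ge0$. The first claim follows by induction on $i$, restricting to $C$. If $s\ge3$, then $A|_C$ is base point free, and hence so is $|A|$, as $h^1(\OO_X)=0$. The last claim is clear for $s=1$. For $s=2$, the system of $A|_C$ is a single divisor of degree $g>0$. It depends only on the class of $Z$, and $\OO_C(Z)$ is base point free, so it is disjoint from $Z$.
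\end{proof}

\section{Initial Degrees}\label{initial}

The degenerations in Lemmas \ref{cone} and \ref{theta}, and the lattice triangle they lead to, come from the proof of Nagata's conjecture \cite{O}, in the form given by Tevelev \cite{T}. Lemma \ref{sort} is a version of interpolation along rows; compare \cite{D,DJ} and \cite[Lemma 1.1]{T}. We add a finer count of lattice points, and we use the last of the $n$ points differently from the others.

Let $V$ be a finite dimensional space of holomorphic functions on a connected complex surface. Given $n$ distinct points, consider the subspace of $V$ of functions with multiplicity at least $m$ at each. Let $e_{n,m}(V)$ be the least dimension that occurs. It is attained on a dense open set of $n$-tuples. So it is unchanged if we shrink the surface, change coordinates, or multiply $V$ by a nonzero function. Dehomogenizing, we have $\dim(I^{(m)})_t=e_{n,m}(R_t)$.

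We write $V_\epsilon\to V_0$ if bases of the spaces $V_\epsilon$ converge locally uniformly to a basis of $V_0$. Then $e_{n,m}(V_\epsilon)\le e_{n,m}(V_0)$ for small $\epsilon$, by semicontinuity of rank. The first two lemmas hold for all $n,m\ge1$.

\begin{lem}\label{sort}
Let $V=\bigoplus_jy^jV_j$, where the $V_j$ are spaces of holomorphic functions of $x$ on a disc. Let $\mu_0\ge\mu_1\ge\cdots$ be their dimensions in decreasing order, and let $V_\mu$ be spanned by the monomials $x^iy^k$ with $0\le i<\mu_k$. Then $e_{n,m}(V)\le e_{n,m}(V_\mu)$. In particular, $e_{1,m}(V)$ is at most the number of these monomials with $i+k\ge m$.
\end{lem}

\begin{proof}
Choose a point $a$ at which the Wronskian of no nonzero $V_j$ vanishes, and substitute $a+\epsilon x$ for $x$. As $\epsilon\to0$, the space $V$ tends to $\bigoplus_jy^j\CC[x]_{<\dim V_j}=\bigoplus_ix^iW_i$, where $W_i$ is spanned by the $y^j$ with $\dim V_j>i$. The same step with $x$ and $y$ exchanged gives $V_\mu$. For the last claim, put the point at the origin.
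\end{proof}

We will apply this when $V_j$ consists of sections of $\mathcal M\otimes\mathcal N^j$, for line bundles $\mathcal M,\mathcal N$ on a curve with local coordinate $x$. We regard sections as functions by trivializing $\mathcal M$ and $\mathcal N$ locally. Other trivializations multiply $V$ and $y$ by units depending on $x$, and so give the same $e_{n,m}$.

\begin{lem}\label{cone}
Let $V\subseteq R_t$, and let $C$ be a smooth curve with equation $f=0$. Let $V_j$ consist of the restrictions to $C$ of the forms $G$ with $f^jG\in V$. Then $e_{n,m}(V)\le e_{n,m}(\bigoplus_jy^jV_j)$.
\end{lem}

\begin{proof}
Choose a basis of $V$ adapted to the filtration by powers of $f$. In local coordinates $(x,f)$ at a point of $C$, substitute $f=\epsilon y$, divide each basis element $f^jG$ by $\epsilon^j$, and let $\epsilon\to0$.
\end{proof}

For $0<q<1$, an integer $k$ and a real number $b$, let $\Theta_q(k,b)$ be the space of holomorphic functions on $\CC^*$ with $f(qx)=q^bx^{-k}f(x)$. These are the sections of a line bundle of degree $k$ on the elliptic curve $\CC^*/q^{\ZZ}$. Tensoring such bundles adds the pairs $(k,b)$.

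\begin{lem}\label{theta}
If $k>0$ and $b\notin\ZZ$, then as $q\to0$ the space $\Theta_q(k,b)$ tends to the span of the $x^i$ with $b<i<b+k$.
\end{lem}

\begin{proof}
The series $\sum_{l\in\ZZ}q^{l(i-b)+kl(l-1)/2}x^{i+kl}$, for $b<i<b+k$, form a basis. The exponent of $q$ is positive for $l\ne0$ and grows quadratically with $l$.
\end{proof}

Let $\|\lambda\|$ denote the distance from $\lambda$ to the nearest integer.

\begin{prop}\label{count}
Let $t,m\ge1$ and $c\in\{0,3\}$, and let $w>3$ be real with $3wm>3t-c$. There are integers $\nu_0=c,\nu_1,\dots,\nu_m$ such that
$$e_{n,m}(R_t)\le e_{n,m}\Big(\bigoplus_{a=0}^my^{m-a}\,\CC[x]_{<\nu_a}\Big),$$
and such that, for $a\ge1$ and $\xi_a\in(0,9]$ congruent to $3wa+c$ modulo $9$,
\begin{align}
\nu_a-w^2a&<\tfrac{cw}3+1-\left(\tfrac w3-1\right)\xi_a,\label{b1}\\
\nu_a-w^2a&<\tfrac{cw}3+11-3w+\left(2-\tfrac w3\right)\xi_a-\|3w\|.\label{b2}
\end{align}
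If $w\le6$, then also
\begin{equation}\label{b3}
\nu_a-w^2a<\tfrac{(c+1)w}3-(w-3)^2-\left(\tfrac w3-1\right)\|3w\|.
\end{equation}
\end{prop}

\begin{proof}
For $j\ge0$ put
$$\ell_j=\lceil w(3j-t)\rceil=w(3j-t)+\theta_j,\qquad u_j=\ell_{j+m}+c-9j.$$
Both $\ell_j$ and $u_j$ are nondecreasing, since $\ell_{j+1}-\ell_j\ge9$. Choose an irrational $w'\ge w$ so close to $w$ that $\ell_j=\lceil w'(3j-t)\rceil$ for $0\le 3j\le t$. Embed $\CC^*/q^\ZZ$ as a plane cubic by $\Theta_q(3,-w')$, and apply Lemma \ref{cone} to $R_t$. The spaces that arise are $V_j=\Theta_q(3t-9j,w'(3j-t))$ for $0\le3j\le t$. By Lemma \ref{theta}, $\bigoplus y^jV_j$ tends to the span of the $x^iy^j$ with $\ell_j\le i<\ell_j+3t-9j$, together with $y^{t/3}$ if $3$ divides $t$. All these exponents lie in the finite set
$$\Delta=\{(i,j): j\ge0,\ \ell_j\le i<u_j\}.$$
Indeed $\ell_{j+m}-\ell_j\ge\lfloor3wm\rfloor\ge3t-c$, and for $j=t/3$ we have $\ell_j=0$ and $u_j=\lceil3wm\rceil+c-3t>0$.

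Apply Lemma \ref{sort}, with $x$ and $y$ exchanged, to the span of the monomials with exponents in $\Delta$. We get $\bigoplus_ky^k\CC[x]_{<\nu_{m-k}}$, where $\nu_{m-k}$ counts the $i$ for which $\{j:(i,j)\in\Delta\}$ has more than $k$ elements. By monotonicity, these $i$ are the integers in
$$\bigcup_{j\ge0}\,[\ell_{j+k},u_j).$$
There are none if $k>m$, and there are $c$ if $k=m$.

Now let $a=m-k\ge1$, and write $3wa+c=9J+\xi$ with $\xi=\xi_a$, so that $J\ge1$. The integer $u_j-\ell_{j+k}=\xi+9(J-j)+\theta_{j+m}-\theta_{j+k}$ is at most $0$ for $j>J$ and at least $0$ for $j\le J$. Hence
\begin{align*}
\nu_a&\le u_J-\ell_k<3wJ+\xi+1,\\
\nu_a&\le(u_{J-1}-\ell_k)+(u_J-\ell_{J+k})\le3w(J-1)+2\xi+9+\theta_{J+m-1}+\theta_{J+m}.
\end{align*}
Consecutive $\theta_j$ lie in $[0,1)$ and differ by at least $\|3w\|$, so their sum is less than $2-\|3w\|$. Substituting $3wJ=w^2a+w(c-\xi)/3$ gives \eqref{b1} and \eqref{b2}. Their average with weights $2-w/3$ and $w/3-1$ is \eqref{b3}.
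\end{proof}

\begin{prop}\label{alpha}
If $n\ge32$ and $m\ge3$, then $\alpha(I^{(m)})\ge m\sqrt n+1$. If $n=18$, then $\alpha(I^{(45)})>191$.
\end{prop}

\begin{proof}
Let $n\ge32$ and $t<m\sqrt n+1$. Apply Proposition \ref{count} with $w=\sqrt n$ and $c=3$. We claim that
\begin{equation}\label{nus}
\nu_a\le na-1\ \text{ for }a=1,2,3,\qquad \nu_a\le na\ \text{ for }4\le a\le m.
\end{equation}
For $n\ge36$, the right side of \eqref{b2} is at most $11-2w<0$. For $n=33,34,35$, the right side of \eqref{b3} is less than $-0.08$. For $n=32$ it is less than $0.5$, so $\nu_a\le32a$ for all $a\ge1$. In that case we also have $\xi_1,\xi_2<2$ and $\xi_3>8.9$. Thus the right side of \eqref{b2} is negative for $a=1,2$, and that of \eqref{b1} is negative for $a=3$. This proves \eqref{nus}.

Enlarging the space of monomials, we may assume equality throughout \eqref{nus}. Put $n-1$ of the points on the line $y=0$, at the roots of a polynomial $P(x)$ of degree $n-1$. The elements with multiplicity at least $m$ at these points form the space
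$$\bigoplus_{a=0}^my^{m-a}P^a\,\CC[x]_{<\nu_a-(n-1)a}.$$
Its summands have dimensions $3,0,1,2,4,5,\dots,m$, a permutation of $0,1,\dots,m$. By Lemma \ref{sort}, none of its nonzero elements has multiplicity at least $m$ at a further general point. So $(I^{(m)})_t=0$.

For $n=18$, $m=45$ and $t=191$, take $c=0$ and $w=4.245$. By \eqref{b3},
$$\nu_a-18a<45(w^2-18)+w/3-(w-3)^2<0.8 .$$
So $\nu_a\le18a$ for all $a$, and it suffices to put all $18$ points on the line $y=0$.
\end{proof}

\section{General Points}\label{genpts}

We first show that for $s\ge3$ the ideals $I^r$ and $I^{(r)}$ differ in at most two degrees $t\ge rd$. When $I$ is generated in degree $d$, this also follows from a bound of Chardin; see \cite[Remark 2.3.8]{BH1}.

\begin{prop}\label{plus2}
If $s\ge3$, then $(I^r)_t=(I^{(r)})_t$ for all $r\ge1$ and $t\ge rd+2$.
\end{prop}

\begin{proof}
For $r\le2$ this follows from \eqref{sat}. Let $r\ge3$ and $F=tL-rE=rA+(t-rd)L$. By Lemma \ref{Alem}, three general sections of $A$ have no common zero. So their Koszul complex
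$$0\to\OO_X(F-3A)\to\OO_X(F-2A)^3\to\OO_X(F-A)^3\to\OO_X(F)\to0$$
is exact. We have $h^1(F-2A)=0$ by Lemma \ref{Alem}, and $h^2(F-3A)=0$ because $F-3A$ is effective and $X$ is rational. Hence the last map is onto on global sections. Thus $(I^{(r)})_t=I_d\,(I^{(r-1)})_{t-d}$, and we conclude by induction.
\end{proof}

In degree $rd+1$ we use the complex that the Hilbert--Burch matrix provides for $I^r$. Such complexes were applied to containments in \cite{S}.

\begin{prop}\label{plus1}
Suppose that $h\le1$, or that $h\in\{2,3\}$, $d\ge6$ and $r\ge5$. Then $(I^r)_{rd+1}=(I^{(r)})_{rd+1}$.
\end{prop}

\begin{proof}
In both cases $2h\le d$. Put $U=I_d$, $S=\operatorname{Sym}U$ and $N_r=(I^{(r)}/I^r)_{rd+1}$. By \eqref{res}, there is an exact sequence $0\to\mathcal F\to U\otimes\OO\to\mathcal I_Z(d)\to0$ on $\pr2$, where $\mathcal F=\OO(-1)^{d-2h}\oplus\OO(-2)^h$. Let $\mathcal C_i=(\bigwedge^i\mathcal F)(1)\otimes S_{r-i}$. The Koszul complex
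$$\cdots\to\mathcal C_2\to\mathcal C_1\to\mathcal C_0\to\mathcal I_Z^r(rd+1)\to0$$
is exact. This is clear off $Z$. Near a point of $Z$ with local coordinates $x,y$, it is a graded piece of the Koszul complex of a regular sequence $xY_2-yY_1,Y_3,\dots,Y_s$, which defines the Rees algebra of $(x,y)$.

The image of $H^0(\mathcal C_0)$ is $(I^r)_{rd+1}$, as $U$ generates $I$. Let $\mathcal K_i$ be the image of $\mathcal C_i$ in $\mathcal C_{i-1}$. Since $H^1(\mathcal C_0)$, $H^1(\mathcal C_1)$ and $H^2(\mathcal C_1)$ vanish,
$$N_r\cong H^1(\mathcal K_1)\cong H^2(\mathcal K_2)\cong\operatorname{coker}\big(H^2(\mathcal C_3)\to H^2(\mathcal C_2)\big).$$
So $N=\bigoplus N_r$ is an $S$-module with linear relations and with $\binom h2$ generators in degree $2$, one for each summand $\OO(-3)$ of $(\bigwedge^2\mathcal F)(1)$. If $h\le1$, then $N=0$.

View each column of $\phi$ as a linear or quadratic form with coefficients in $U$; these coefficients are general vectors. A linear column and two quadratic columns give a summand $\OO(-4)$ of $(\bigwedge^3\mathcal F)(1)$. Its $H^2$ is dual to $R_1$, and the resulting relations say that the three coefficients of the linear column kill the corresponding generator. So $N$ is a module over $\operatorname{Sym}U'$, where $U'$ is the quotient of $U$ by $3(d-2h)$ general vectors.

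If $h=2$, then $3(d-4)\ge d-1=\dim U$, so $U'=0$ and $N_r=0$ for $r\ge3$. If $h=3$, then $\dim U'=\max(0,16-2d)\le4$. The summand $\OO(-5)$ has $H^2$ dual to $R_2$ and gives six more relations. Up to sign, their entries are the $18$ coefficients of the quadratic columns. Now the cokernel of a general $3\times6$ matrix of linear forms in four variables has finite length. It is resolved by the Buchsbaum--Rim complex \cite[\S A2.6]{Ei}, whose terms are generated in degrees $0,1,4,5,6$, so it vanishes in degrees greater than $6-4=2$. Setting variables to zero gives the same vanishing in fewer variables. Hence $N_r=0$ for $r\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{containment}]
(a) Suppose first that $s\ge3$. The hypothesis gives $(m+\frac12)\sqrt n<rd+\frac12$, whence $n\binom{m+1}2<\binom{rd+1}2$. So $I^{(m)}$ is nonzero in degree $rd-1$, where $I^r$ is zero.

Now suppose that $s\le2$, and put $t=r(d+1)-1$. By Theorem \ref{nagata}, $(t+2)L-(m+1)E$ is nef and big. Kawamata--Viehweg vanishing gives $h^1(X,(t-1)L-mE)=0$. So $\reg(I^{(m)})\le t$, and the forms in $(I^{(m)})_t$ have no common zero outside $Z$. On the other hand, a product of $r$ forms in $I$ of total degree $t$ has a factor in $I_d$. By Lemma \ref{Alem}, the forms in $(I^r)_t$ do have a common zero outside $Z$.

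(b), (c) We may assume $r\ge2$. In both parts $m\sqrt n>r\beta$. So $m>r$, and $\alpha(I^{(m)})\ge r\beta+1$ by Theorem \ref{nagata}. If $s\le2$ we are done by \eqref{sat}. If $s\ge3$, then by Proposition \ref{plus2} the containment is equivalent to
\begin{equation}\label{critical}
(I^{(m)})_{rd+1}\subseteq(I^r)_{rd+1}.
\end{equation}
If $m\sqrt n\ge rd+1$, the left side is zero by Theorem \ref{nagata}. This proves (b).

For (c) we may now assume $rd<m\sqrt n<rd+1$, which excludes $n=25$. If $n\ge32$, the left side of \eqref{critical} is zero by Proposition \ref{alpha}. If $h\le1$, then \eqref{critical} holds by Proposition \ref{plus1}. Apart from $12$, $17$ and $18$, the values of $n$ with $s\ge3$ that remain are $23,24$ (with $d=6$) and $30,31$ (with $d=7$). For these, Proposition \ref{plus1} applies when $r\ge5$. For $2\le r\le4$, the only solutions of $rd<m\sqrt n<rd+1$ are $(n,m,r)=(24,5,4)$ and $(30,4,3)$. There the left side of \eqref{critical} is zero by Theorem \ref{dumnicki}, as $351\le360$ and $276\le300$.
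\end{proof}

Parts (a) and (b), applied to $(mk,rk)$ for large $k$, give $\widehat\rho(I)=\beta/\sqrt n$. Since $\widehat\rho(I)\le\rho(I)$, part (c) then proves Theorem \ref{main} for $n\ne12,17,18$.

\section{Twelve, Seventeen and Eighteen Points}\label{exceptions}

The four propositions of this section complete the proof of Theorem \ref{main}. We begin with the upper bounds.

\begin{prop}
For $n=12$, $17$ and $18$, the resurgence is at most $6/5$, $11/9$ and $13/11$, respectively.
\end{prop}

\begin{proof}
Here $s\ge3$, and $d=4,5,5$. Suppose that $m/r$ exceeds the stated bound and $I^{(m)}\not\subseteq I^r$. Then $r\ge2$, and $(I^{(m)})_{rd+1}\ne0$ by Proposition \ref{plus2}. So $m\sqrt n<rd+1$.

For $n=12$ this is impossible, since $m\sqrt{12}\ge(6r+1)\sqrt{12}/5>4.156r+0.692>4r+1$.

Let $n=17$. Then $4m<5r+1$, so $11/9<m/r\le5/4$. Hence $(m,r)=u(5,4)+v(11,9)$ with integers $u\ge1$ and $v\ge0$. From $0.615u+0.354v<m\sqrt{17}-5r<1$ we get $u=1$ and $v\le1$.

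Let $n=18$. If $m/r>6/5$, then $m\sqrt{18}>5.09r+0.84>5r+1$. So $(m,r)=u(6,5)+v(13,11)$ with integers $u\ge1$ and $v\ge0$, and $0.455u+0.154v<1$. Thus $u=1$ and $v\le3$, or $(u,v)=(2,0)$.

Proposition \ref{alpha} excludes the pair $(45,38)$ for $n=18$. Theorem \ref{dumnicki}, with $t=5r+1$, excludes the others:
\[
\begin{array}{c|cc|cccc}
n&17&17&18&18&18&18\\
(m,r)&(5,4)&(16,13)&(6,5)&(12,10)&(19,16)&(32,27)\\ \hline
\binom{t+2}2&253&2278&378&1378&3403&9453\\
n\binom{m+1}2&255&2312&378&1404&3420&9504
\end{array}
\]
\end{proof}

For the lower bounds we let $Z$ vary. For fixed $m,r,t$, the inclusion $I(mZ)_t\subseteq(I(Z)^r)_t$ is a constructible condition on $Z$. So it either holds for general $Z$ or fails for general $Z$, and the latter is the case if it fails on a nonempty Euclidean open set. We will also use the following fact: if $mZ_0$ imposes independent conditions on $R_t$, then the spaces $I(mZ)_t$ form a vector bundle near $Z_0$.

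\begin{prop}
For $12$ general points, $I^{(6)}\not\subseteq I^5$.
\end{prop}

\begin{proof}
Suppose the containment holds. By \eqref{res}, $I$ is generated by three quartics $f=(f_0,f_1,f_2)$. As $\binom{23}2=253>12\cdot21$, there is a nonzero $G\in(I^{(6)})_{21}$. Then $G(x)=P(x;f(x))$ for a form $P(x;Y)\ne0$ of degree $1$ in $x$ and degree $5$ in $Y=(Y_0,Y_1,Y_2)$. For $p\in Z$, let $\Lambda_p\subset\CC^3$ be the image of the differential of $f$ at $p$. The term of order $5$ of $G$ at $p$ vanishes, so
\begin{equation}\label{star}
P(p;Y)=0\quad\text{for all }p\in Z\text{ and }Y\in\Lambda_p.
\end{equation}
The existence of a nonzero solution $P$ of \eqref{star} is a closed condition. So a solution exists for every set of $12$ points with $\dim I(Z)_4=3$. We obtain a contradiction by letting the points collide in threes.

Let $a_1,a_2,a_3$ be the standard basis of $\CC^3$, and let $a_4=-a_1-a_2-a_3$. The conics $g_0=x_2(x_0-x_1)$ and $g_1=x_1(x_0-x_2)$ meet in these four points and, dehomogenized, give local coordinates $v=(v_0,v_1)$ at each. Let $T_1,\dots,T_4\subset\CC$ be sets of three numbers each. For each $i$, choose a triangle in $\CC^2$ whose sides are parallel to $(\tau,1)$, $\tau\in T_i$. Let $Z_\epsilon$ consist of the points whose coordinates at $a_i$ are $\epsilon$ times the vertices of the $i$th triangle. As $\epsilon\to0$, $Z_\epsilon$ tends to four double points, which lie on exactly three independent quartics. Hence $I(Z_\epsilon)_4$ has a basis $f^\epsilon$ tending to $(g_0^2,g_0g_1,g_1^2)$.

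Put $\psi(v)=(v_0^2,v_0v_1,v_1^2)$, and consider $\epsilon^{-2}f^\epsilon(\epsilon v)$ in the coordinates at $a_i$. Its part of order at least $2$ tends to $\psi(v)$. Its affine part is then determined by the vanishing at three noncollinear points, so it converges too. The limit vanishes at any two vertices $v$ and $v+w$ of the triangle, so its value at $v+\lambda w$ is $\lambda(\lambda-1)\psi(w)$. It follows that the three spaces $\Lambda_p$ for $p$ near $a_i$, viewed as lines in the $Y$-plane, tend to the sides of the triangle with vertices $\psi(\tau,1)$, $\tau\in T_i$. Let $\Gamma_i$ be a cubic defining this triangle, which is inscribed in the conic $\Omega=Y_0Y_2-Y_1^2$.

Let $P\ne0$ be a limit of normalized solutions $P^\epsilon$ of \eqref{star}, and put $P_i(Y)=P(a_i;Y)$. The $P_i$ are not all zero, and
\begin{equation}\label{c1}
P_1+P_2+P_3+P_4=0,\qquad\Gamma_i\text{ divides }P_i.
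\end{equation}
If $p,p'$ are two of the points near $a_i$ and $Y\in\Lambda_p\cap\Lambda_{p'}$, then the linear form $P^\epsilon(\,\cdot\,;Y)$ vanishes on the line $pp'$. In the limit, for $\tau\in T_i$, the form $P(\,\cdot\,;\psi(\tau,1))$ vanishes on the tangent line at $a_i$ to the conic $g_0=\tau g_1$. That line contains $a_{i'}+\tau a_{i''}$, where $(i',i'')=(2,3),(1,4),(4,1),(3,2)$ for $i=1,2,3,4$. Writing $\pi_i(\tau)=P_i(\psi(\tau,1))$, we get
\begin{equation}\label{c2}
\pi_{i'}(\tau)+\tau\,\pi_{i''}(\tau)=0\quad\text{for }\tau\in T_i.
\end{equation}

Now fix general $T_1,\dots,T_4$. Apply the above to the sets $\delta T_i$, and substitute $(\delta^2Y_0,\delta Y_1,Y_2)$ for $Y$. This gives a nonzero solution of \eqref{c1} and \eqref{c2} for the sets $T_i$, with the coefficient $\tau$ in \eqref{c2} replaced by $\delta\tau$. Letting $\delta\to0$, we get a nonzero solution of \eqref{c1} in which $\pi_{i'}$ vanishes on $T_i$.

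Each $\pi_i$ has degree at most $10$, and by \eqref{c1} it vanishes doubly on $T_i$. Thus $\pi_1+\pi_2=-\pi_3-\pi_4$ vanishes at all twelve points of $\bigcup T_i$, and so is zero. Then $\pi_1=-\pi_2$ has six double roots and is zero; likewise $\pi_3=\pi_4=0$. So each $P_i$ is a scalar multiple of $\Omega\Gamma_i$, and the $\Gamma_i$ are linearly dependent. But general $\Gamma_i$ are independent, since they specialize to the cubes of four distinct tangent lines of $\Omega$.
\end{proof}

In the last two cases we put all points but one on a smooth quartic. We write $Q$ for the quartic and for its equation, and $K$ for its canonical class, which is cut out by lines.

\begin{prop}
For $18$ general points, $I^{(13)}\not\subseteq I^{11}$.
\end{prop}

\begin{proof}
Let $Z'$ be $17$ general points of $Q$, let $p\in\pr2$ be general, and put $Z_0=Z'+p$. Then $|5K-Z'|$ consists of a single divisor $b_1+b_2+b_3$, which is general and disjoint from $Z'$.

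We first show that $13Z_0$ imposes independent conditions on $R_{56}$, and that some $G\in I(13Z_0)_{56}$ is nonzero at $b_1$. On the blow up of $Z'$, with exceptional divisor $E'$, let $F_j=(56-4j)L-(13-j)E'$. For $0\le j\le12$, the bundle $F_j|_Q$ is general of degree $j+3$, so it has $h^1=0$ and $h^0=j+1$. Since $F_{13}=4L$, descending induction shows that $h^1(F_j)=0$ and that $H^0(F_j)\to H^0(F_j|_Q)$ is onto. So for $V=H^0(F_1)$, the spaces $V_j$ of Lemma \ref{cone} have dimensions $2,3,\dots,14,1$. Thus $\dim V=105$, and $e_{1,13}(V)\le14$ by Lemma \ref{sort}. This means that $13p$ imposes $91$ independent conditions on $QV$, and hence on the $106$-dimensional space $H^0(F_0)$. Therefore $I(13Z_0)_{56}$ has the expected dimension $15$, and it contains a form $G$ not divisible by $Q$. Finally,
$$F_0|_Q-b_1\sim12b_1+13b_2+13b_3-9K$$
is a general class of degree $2$. It is not effective, so $G(b_1)\ne0$.

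The space $I(Z_0)_5$ has a basis $f$, $g=Q\ell$, $u=Q\ell'$, where $\ell,\ell'$ are lines through $p$ and $f$ cuts out $Z'+b_1+b_2+b_3$ on $Q$. In particular $Z_0$ imposes independent conditions on $R_5$ and $R_6$, and $f$ is reduced. Adding a multiple of $u$ to $f$, we may assume that $f$ is smooth at $p$. Take $\ell$ general through $p$. It then meets $f$ transversally at $p$ and at four more points $c_1,\dots,c_4$, at which $u\ne0$. Since $h^1(\mathcal I_{Z'}(5))=0$, the restriction $I(Z')_6\to H^0(\OO_\ell(6))$ is onto. So there are $v_1,\dots,v_4\in I(Z_0)_6$ with $v_i(c_j)=\delta_{ij}$, values being taken in a fixed affine chart.

As $Z$ varies near $Z_0$, the forms $f,g,u$ extend holomorphically to a basis of $I(Z)_5$, and $G$ extends to an element of $I(13Z)_{56}$. The points $b_1,c_1,\dots,c_4$ move as transversal intersections of $f$ and $g$, and the $v_i$ extend with $v_i(c_j)=\delta_{ij}$. The $10$-dimensional space $I(Z)_6$ is the direct sum of $R_1f$, $R_1g$ and the span of the $v_i$. So every form in $(I(Z)^{11})_{56}=(I(Z)_5)^{10}I(Z)_6$ is congruent modulo $(f,g)$ to a combination of the $u^{10}v_i$. If $G\in I(Z)^{11}$, it follows that
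$$G(b_1)=u(b_1)^{10}\sum_{i=1}^4v_i(b_1)\,G(c_i)/u(c_i)^{10}.$$
At $Z_0$ the right side is zero and the left side is not. So $G\notin I(Z)^{11}$ for all $Z$ near $Z_0$.
\end{proof}

For seventeen points we need an interpolation statement in genus $3$. Its proof uses an elliptic tail, as in the theory of limit linear series \cite{EH}.

\begin{lem}\label{genus3}
There is a smooth quartic $Q$ such that, for all $\eta$ in a nonempty Euclidean open subset of $\operatorname{Pic}^0(Q)$,
$$e_{1,11}\Big(\bigoplus_{j=0}^{10}y^jH^0(Q,2K+j\eta)\Big)=0.$$
\end{lem}

\begin{proof}
By Lemma \ref{theta}, the space $V_q=\bigoplus_{j=0}^{10}y^j\Theta_q(6,\frac j2-\frac34)$ tends to the span of the $x^iy^j$ with $0\le j\le10$ and $0\le i-\lfloor j/2\rfloor\le5$. For $i=0,\dots,10$, the numbers of such monomials are
$$2,\ 4,\ 6,\ 8,\ 10,\ 11,\ 9,\ 7,\ 5,\ 3,\ 1.$$
So $e_{1,11}(V_q)=0$ for small $q$, by Lemma \ref{sort} with $x$ and $y$ exchanged. Fix such a $q$ and put $T=\CC^*/q^\ZZ$. Then $V_q=\bigoplus y^jH^0(T,6o+j\eta_0)$ for some $o\in T$ and $\eta_0\in\operatorname{Pic}^0(T)$.

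Glue $o$ to a non-Weierstrass point of a curve $B$ of genus $2$. Take a smoothing of $T\cup B$ over a disc, with smooth total space and nonhyperelliptic general fibre. The difference of two sections gives a line bundle $\mathcal N$ that is $\eta_0$ on $T$ and trivial on $B$. Let $\omega$ be the relative dualizing sheaf. The bundle $\omega^2(4B)\otimes\mathcal N^j$ restricts to $6o+j\eta_0$ on $T$ and to $2K_B-2o$ on $B$. Since $h^0(B,2K_B-3o)=0$, a section on $T\cup B$ that vanishes on $T$ is zero. So the six-dimensional spaces of sections on the smooth fibres tend, near a general point of $T$, to all of $H^0(T,6o+j\eta_0)$. A nearby fibre therefore gives a pair $(Q,\eta)$ as required, and the condition is open in $\eta$.
\end{proof}

\begin{prop}
For $17$ general points, $I^{(11)}\not\subseteq I^9$.
\end{prop}

\begin{proof}
We will find four points that impose one condition on $I_5$ but four conditions on $(I^{(11)})_{46}$. Take $Q$ as in Lemma \ref{genus3}. Choose $16$ points $Z'\subset Q$, general subject to $\eta=4K-Z'$ lying in the open set of that lemma. Let $p\in\pr2$ be general, and put $Z_0=Z'+p$. The system $|5K-Z'|=|K+\eta|$ is a base point free pencil of degree $4$. Let $W$ be a general member.

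On the blow up of $Z'$, let $F_j=(46-4j)L-(11-j)E'$. Then $F_j|_Q=2K+(11-j)\eta$ has $h^0=6$ and $h^1=0$, and $F_{11}=2L$. As before, $H^0(F_j)\to H^0(F_j|_Q)$ is onto for $0\le j\le11$. Lemmas \ref{cone} and \ref{genus3}, with $y$ replaced by $1/y$, give $e_{1,11}(H^0(F_1))=0$. So $I(11Z_0)_{46}$ injects into $H^0(F_0|_Q)$. Its dimension is at least $1128-1122=6$, so this map is an isomorphism. Moreover $F_0|_Q-W\sim K+10\eta$ is nonspecial. Hence
\begin{equation}\label{indep}
11Z_0+W\text{ imposes independent conditions on }R_{46}.
\end{equation}

Choose coordinates in which $p$ is $x_0=x_1=0$. Then $I(Z_0)_5$ has a basis $x_0Q,x_1Q,f,f'$, where $f$ cuts out $Z'+W$ on $Q$. On $Q$ there is no linear syzygy between $f$ and $f'$, by the base point free pencil trick and $h^0(-\eta)=0$. So the kernel of $R_1\otimes I(Z_0)_5\to R_6$ is one-dimensional. For $Z$ near $Z_0$ we have $\dim I(Z)_5=4$ and $\dim I(Z)_6=11$. By semicontinuity, $I(Z)_5$ has exactly one linear syzygy $\sigma(Z)$ up to scalars, and $I(Z)_6=R_1I(Z)_5$. We regard $\sigma$ as a holomorphic map to $\mathbf P(\ker(R_1\otimes R_5\to R_6))=\pr{34}$.

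Write $f=x_0b-x_1a$. Consider the $2\times3$ matrices $M$, with a row of linear forms and a row of quartics, near
$$M_0=\begin{pmatrix}x_0&x_1&0\\ a&b&Q\end{pmatrix}.$$
The minors $f,x_0Q,x_1Q$ of $M_0$ define the reduced scheme $Z_0+W$, along which $M_0$ has rank $1$. By the implicit function theorem, the minors of $M$ vanish on a nearby set $Z_M+W_M$ that depends holomorphically on $M$. The first row of $M$ gives a linear syzygy on the minors, which must be $\sigma(Z_M)$. By exactness of the Koszul complex of $x_0,x_1,x_2$, every point of $\pr{34}$ arises in this way from some matrix. Thus $M\mapsto\sigma(Z_M)$ is the restriction of a dominant rational map, and has generic rank $34$. Consequently $M\mapsto Z_M\in(\pr2)^{17}$ has generic rank $34$, and its image contains an open set.

The three minors span a hyperplane in $I(Z_M)_5$ and vanish on $W_M$. So $W_M$ imposes at most three conditions on $(I(Z_M)^9)_{46}=R_1(I(Z_M)_5)^9$. By \eqref{indep} and semicontinuity, it imposes four conditions on $I(11Z_M)_{46}$. So the latter space is not contained in the former.
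\end{proof}

\section{Examples and Questions}\label{quests}

\begin{Ex}
It was observed in \cite{BH2} that eight general points have resurgence $17/12>\sqrt2$, although earlier evidence had pointed to $\sqrt2$ as an upper bound. In fact $n=8$ is the only case in which that bound fails. For $n\ge10$ we have $\beta\ge4$ and $\beta^2+\beta\le2n+4$, so $\beta^2<2n$. The three exceptional values are also less than $\sqrt2$. As $n\to\infty$, the resurgence tends to $\sqrt2$.
\end{Ex}

The next example shows what is involved in deciding the value of $m$ left open by Theorem \ref{containment}.

\begin{Ex}
Let $s\ge6$. Then $A$ is very ample \cite{AH}. The maps $R_j\otimes\OO_{\pr{s-1}}\to\OO_X(jL)$ are onto, so Serre vanishing gives $(I^r)_{rd+j}=(I^{(r)})_{rd+j}$ for $j=0,1$ and $r\gg0$. Together with Proposition \ref{plus2}, this shows for $r\gg0$ that
$$I^{(m)}\subseteq I^r\quad\text{if and only if}\quad\alpha(I^{(m)})\ge rd.$$
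The SHGH Conjecture predicts that the last inequality is equivalent to $nm(m+1)\ge rd(rd+1)$. This is known when $n$ is a square \cite{CM2,Ev,R}.
\end{Ex}

For seven and nine points, \cite{BH2} finds containments $I^{(m)}\subseteq I^r$ even though $I^r$ and $I^{(r)}$ differ in degree $\alpha(I^{(m)})$. We know of no such containment for more points.

\begin{Ques}
Let $I$ be the ideal of $n\ge10$ very general points of $\pr2$. If $I^{(m)}\subseteq I^r$, must $(I^r)_t=(I^{(r)})_t$ hold for all $t\ge\alpha(I^{(m)})$?
\end{Ques}

\begin{thebibliography}{GGR}

\bibitem[AH]{AH} J.\ d'Almeida and A.\ Hirschowitz. {\it Quelques plongements projectifs non sp\'eciaux de surfaces rationnelles}, Math. Z. 211 (1992), 479--483.

\bibitem[BH1]{BH1} C.\ Bocci and B.\ Harbourne. {\it Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. 19 (2010), 399--417.

\bibitem[BH2]{BH2} C.\ Bocci and B.\ Harbourne. {\it The resurgence of ideals of points and the containment problem}, Proc. Amer. Math. Soc. 138 (2010), 1175--1190.

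\bibitem[CM1]{CM1} C.\ Ciliberto and R.\ Miranda. {\it Linear systems of plane curves with base points of equal multiplicity}, Trans. Amer. Math. Soc. 352 (2000), 4037--4050.

\bibitem[CM2]{CM2} C.\ Ciliberto and R.\ Miranda. {\it Nagata's conjecture for a square or nearly-square number of points}, Ric. Mat. 55 (2006), 71--78.

\bibitem[D]{D} M.\ Dumnicki. {\it Cutting diagram method for systems of plane curves with base points}, Ann. Polon. Math. 90 (2007), 131--143.

\bibitem[DJ]{DJ} M.\ Dumnicki and W.\ Jarnicki. {\it New effective bounds on the dimension of a linear system in $\pr2$}, J. Symbolic Comput. 42 (2007), 621--635.

\bibitem[ELS]{ELS} L.\ Ein, R.\ Lazarsfeld and K.\ Smith. {\it Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. 144 (2001), 241--252.

\bibitem[Ei]{Ei} D.\ Eisenbud. {\it Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

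\bibitem[EH]{EH} D.\ Eisenbud and J.\ Harris. {\it Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

\bibitem[Ev]{Ev} L.\ Evain. {\it Computing limit linear series with infinitesimal methods}, Ann. Inst. Fourier 57 (2007), 1947--1974.

\bibitem[GGR]{GGR} A.\ V.\ Geramita, D.\ Gregory and L.\ Roberts. {\it Monomial ideals and points in projective space}, J. Pure Appl. Algebra 40 (1986), 33--62.

\bibitem[GM]{GM} A.\ V.\ Geramita and P.\ Maroscia. {\it The ideal of forms vanishing at a finite set of points in $\pr n$}, J. Algebra 90 (1984), 528--555.

\bibitem[GHV]{GHV} E.\ Guardo, B.\ Harbourne and A.\ Van Tuyl. {\it Asymptotic resurgences for ideals of positive dimensional subschemes of projective space}, Adv. Math. 246 (2013), 114--127.

\bibitem[HoH]{HoH} M.\ Hochster and C.\ Huneke. {\it Comparison of symbolic and ordinary powers of ideals}, Invent. Math. 147 (2002), 349--369.

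\bibitem[I]{It} A.\ Ito. {\it Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, preprint (2026), arXiv:2612.12634.

\bibitem[O]{O} OpenAI. {\it Nagata's conjecture for plane curves}, preprint (September 23, 2026), github.com/openai/math.

\bibitem[R]{R} J.\ Ro\'e. {\it Limit linear systems and applications}, preprint, arXiv:math/0602213.

\bibitem[S]{S} A.\ Seceleanu. {\it A homological criterion for the containment between symbolic and ordinary powers of some ideals of points in $\pr2$}, J. Pure Appl. Algebra 219 (2015), 4857--4871.

\bibitem[T]{T} J.\ Tevelev. {\it On OpenAI's proof of the Nagata conjecture}, preprint (2026), arXiv:2610.30050.

\end{thebibliography}
\end{document}
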